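\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]%
{\par\addvspace{6pt}\noindent{\bf #1.}\hskip\labelsep\ignorespaces}%
{{\hfill $\square$}\par\addvspace{6pt}}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\gpcen#1{{\bf Z}(#1)}
\def\Tr{{\rm Tr}}

\begin{document}

\title{The Chillag--Macdonald and Kuisch conjectures on Camina pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the 1984 conjecture of Chillag and Macdonald on Camina pairs.
It follows that a Camina kernel is a Frobenius kernel, has prime power
order, or is the derived subgroup of a Frobenius group with complement
$Q_8$. We also prove Kuisch's conjecture that a Camina kernel of
$p$-power order is a Camina kernel of a Sylow $p$-subgroup only if that
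Sylow subgroup is normal.

MSC primary: 20C15, MSC secondary: 20D15, 20D20
\end{abstract}

\section{Introduction}

All groups considered here are finite. If $N$ is a nontrivial normal
subgroup of $G$, then $\irr{G \mid N}$ denotes the set of irreducible
characters of $G$ that do not have $N$ in their kernel, and
$$
V(G \mid N) = \langle g \in G \mid \chi(g) \ne 0 \mbox{ for some }
\chi \in \irr{G \mid N} \rangle .
$$
Taking $N = G'$ gives the vanishing-off subgroup $V(G)$ introduced by
Lewis in \cite{vos}; for general $N$, see \cite{triples}. The subgroup
$V(G \mid N)$ always contains $N$. When it equals $N$ and $N < G$, one
calls $(G,N)$ a {\it Camina pair} and $N$ a {\it Camina kernel}. An
equivalent requirement is that each coset $gN \ne N$ lie in a single
conjugacy class of $G$. The {\it Camina groups} are those in which $G'$
is a Camina kernel.

Frobenius kernels are Camina kernels, and so are the centers of
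extra-special groups. The basic question in the subject is how far a
Camina pair can be from these two models. Camina proved in Theorem 2 of
\cite{camina} that if $(G,N)$ is a Camina pair, then either $G$ is a
Frobenius group with kernel $N$, or one of $N$ and $G/N$ has prime power
order. The only known Camina kernels that neither are Frobenius kernels
nor have prime power order occur in Frobenius groups whose complement is
the quaternion group $Q_8$. Chillag and Macdonald conjectured in
\cite{ChMc} that there are no others (see also the account in
\cite{BuLe}). Our first theorem proves their conjecture.

\begin{thm} \label{mainCM}
Let $(G,N)$ be a Camina pair in which $G/N$ is a $p$-group. Then one of
the following holds:
\begin{enumerate}
\item $G$ is a $p$-group.
\item $G$ is a Frobenius group with kernel $N$.
\item $G$ is a Frobenius group with complement $Q_8$, and $N = G'$ has
index $4$.
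\end{enumerate}
\end{thm}

In the situation of Theorem \ref{mainCM}, Chillag, Mann and Scoppola
\cite{CMS} and Isaacs \cite{coprime} showed that $G$ has a normal
$p$-complement, and they settled cases in which a Sylow $p$-subgroup has
small nilpotence class. Dark and Scoppola \cite{DaSc} settled the case
where $G/N$ is abelian by proving that Camina $p$-groups have class at
most $3$. This was the last step in the classification of Camina groups.
The later treatment of that case in \cite{classify} and \cite{IsLe} also
depends on the bound on the class. Our argument makes no use of the
nilpotence class, so it is new even for Camina groups.

Thompson proved that Frobenius kernels are nilpotent. Combining this and
Camina's theorem with Theorem \ref{mainCM}, we immediately obtain the
corresponding result for Camina kernels.

\begin{thm} \label{mainkernel}
Let $(G,N)$ be a Camina pair. Unless $G$ is a Frobenius group with
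complement $Q_8$ and $N = G'$, either $G$ is a Frobenius group with
kernel $N$ or $N$ has prime power order. With that one exception, then,
every Camina kernel is nilpotent.
\end{thm}

We are left with the pairs $(G,N)$ where $N$ is a $p$-group properly
contained in a Sylow $p$-subgroup $P$. When $P$ is normal, it is known
that $(P,N)$ is again a Camina pair (see \cite{CMS} and Lemma 2.2 of
\cite{LePa}). However, $P$ need not be normal \cite{notclosed}, and $G$
need not even be $p$-solvable \cite{AMMP}. Kuisch \cite{kuisch}
conjectured that $(P,N)$ is never a Camina pair when $P$ is not normal,
and he proved special cases. We use the formulation of Lewis and
Pacifici \cite{LePa}, who record the problem as open. We prove this
conjecture as well, with no solvability hypothesis.

\begin{thm} \label{mainK}
Let $(G,N)$ be a Camina pair in which $N$ is a $p$-group, and let
$P > N$ be a Sylow $p$-subgroup of $G$. Then $(P,N)$ is a Camina pair if
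and only if $P$ is normal in $G$.
\end{thm}

Theorem \ref{mainCM} reduces to a question about a $p$-group $P$ with a
Camina kernel $M$ and a module on which the elements of $P \setminus M$
have no nonzero fixed points. Scoppola's work \cite{scoppola} on
Frobenius--Wielandt complements shows that little can be expected from
the fixed-point condition alone. What that condition does provide is an
irreducible character of $M$ with a very small stabilizer. The main new
ingredient in our proof is the following theorem, which works in the
opposite direction. It should be contrasted with the fact that every
nonprincipal irreducible character of a Frobenius kernel induces
irreducibly.

\begin{thm} \label{maininduce}
Let $(P,M)$ be a Camina pair in which $P$ is a $p$-group. Then no
irreducible character of $M$ induces irreducibly to $P$.
\end{thm}

We prove Theorem \ref{maininduce} in Section \ref{secchars}, Theorem
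\ref{mainCM} in Section \ref{secquot}, and Theorem \ref{mainK} in
Section \ref{secker}. The classification of finite simple groups is not
used, although one case of Theorem \ref{mainK} uses the odd order
theorem. In the last section, we show that Theorem \ref{mainCM} does not
extend to the generalized Camina pairs of \cite{vos}, even when
$|V(G):G'|$ is prime.

\section{Camina pairs}

This section collects the general facts that we need. It is well known
that a normal subgroup $1 < N < G$ is a Camina kernel exactly when
$$
|\cent Gg| = |\cent{G/N}{gN}| \quad \mbox{for all } g \in G \setminus N
$$
(see Lemma 2.1 of \cite{LePa}). The inequality
$|\cent Gg| \ge |\cent{G/N}{gN}|$ holds for every normal subgroup $N$.
We write $G_\theta$ for the stabilizer in $G$ of a character $\theta$ of
a normal subgroup. The contents of the first lemma are standard.

\begin{lemma} \label{basics}
Let $(G,N)$ be a Camina pair.
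\begin{enumerate}
\item $\gpcen G \le N \le G'$.
\item If $K < N$ is normal in $G$, then $(G/K,N/K)$ is a Camina pair.
\item Let $1_N \ne \theta \in \irr N$ and $T = G_\theta$. Then
$|T:N| = e^2$ for an integer $e$, and just one character
$\eta \in \irr T$ lies over $\theta$. It satisfies $\eta_N = e\theta$
and vanishes on $T \setminus N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from the fact that each
$g \in G \setminus N$ is conjugate to every element of $gN$. For (3),
let $\eta \in \irr T$ lie over $\theta$, and write $\eta_N = e\theta$.
Then $\chi = \eta^G$ lies in $\irr{G \mid N}$, so it vanishes off $N$.
Hence $|G:N| = [\chi_N,\chi_N] = e^2|G:T|$, which gives $e^2 = |T:N|$.
Comparing degrees, we find that $\theta^T = e\eta$, and the rest
follows.
\end{proof}

Next, we bound the number of invariant orbits of characters. It will be
important that the same bound holds for all normal subgroups of $G$
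inside the Camina kernel.

\begin{lemma} \label{count}
Let $(G,N)$ be a Camina pair, and let $K \le N$ be normal in $G$. Let
$g \in G \setminus N$ and $C/N = \cent{G/N}{gN}$. Then the number of
$g$-invariant $N$-orbits on $\irr K$ is at most $|C : \cent Gg N|$.
\end{lemma}

\begin{proof}
Suppose that $G$ acts on a finite set $\Omega$, and let
$\omega \in \Omega$. The elements of $gN$ that fix $\omega$ form a coset
of $N_\omega$ if the $N$-orbit of $\omega$ is $g$-invariant, and there
are none otherwise. Thus the number of $g$-invariant $N$-orbits on
$\Omega$ is
$$
f(\Omega) = \frac 1{|N|} \sum_{x \in gN} |{\rm Fix}_\Omega(x)|.
$$
By Brauer's permutation lemma (Theorem 6.32 of \cite{text}), each
$x \in G$ fixes equally many irreducible characters and classes of $K$.
Therefore $f(\irr K)$ is the number of $g$-invariant classes of $N$
contained in $K$. This is at most the number $f(N)$ of all $g$-invariant
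classes of $N$. Now
$$
f(N) = \frac 1{|N|} \sum_{x \in gN} |\cent Nx|
$$
is also the number of orbits of $N$ acting by conjugation on $gN$. Any
two elements of $gN$ are conjugate in $G$, and a conjugating element
must lie in $C$. So $C$ permutes these orbits transitively, and the
stabilizer of the orbit containing $g$ is $\cent Gg N$.
\end{proof}

We will also use a familiar consequence of Clifford theory in
$p$-groups.

\begin{lemma} \label{linear}
Let $M$ be a normal subgroup of a $p$-group $T$, and let
$\theta \in \irr M$ be $T$-invariant. Then there exist a subgroup $S$
with $SM = T$ and an $S$-invariant linear character $\lambda$ of
$S \cap M$ with $\lambda^M = \theta$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, and we may suppose that $\theta$ is faithful
and nonlinear. Choose $A$ normal in $T$ with $\gpcen M < A \le M$ and
$|A:\gpcen M| = p$. Then $A$ is abelian but not central in $M$, so a
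linear constituent $\mu$ of $\theta_A$ has $M_\mu < M$. Since $\theta$
is $T$-invariant, $T = T_\mu M$, and the Clifford correspondent
$\theta_1 \in \irr{M_\mu}$ of $\theta$ is $T_\mu$-invariant. The
inductive hypothesis for $T_\mu$, $M_\mu$ and $\theta_1$ supplies $S$
and $\lambda$.
\end{proof}

Finally, we recall that a $p$-group with a unique subgroup of order $p$
is cyclic or generalized quaternion. This applies to a $p$-group that
acts on a nonzero complex vector space in such a way that no nonidentity
element has eigenvalue $1$. Cyclic and generalized quaternion groups
have trivial Schur multipliers, and their irreducible characters have
degree at most $2$. All of this can be found in \cite{hup}.

\section{Characters of a Camina kernel} \label{secchars}

We now prove Theorem \ref{maininduce}. Starting from a character whose
stabilizer lies in $M$, we move down through the normal subgroups of $P$
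until an element outside $M$ first enters a stabilizer. That element
turns out to fix more orbits than Lemma \ref{count} allows.

\begin{proof}[Proof of Theorem \ref{maininduce}]
Suppose that some $\theta \in \irr M$ induces irreducibly, so that
$P_\theta = M$. Among the normal subgroups of $P$ contained in $M$,
choose $L$ minimal such that $P_\varphi \le M$ for some
$\varphi \in \irr L$. As $M < P$, we have $L > 1$. Let $K < L$ be normal
in $P$ with $|L:K| = p$. Let $\psi$ be an irreducible constituent of
$\varphi_K$, and put $S = P_\psi$. The choice of $L$ gives
$S \not\le M$.

If $\varphi = \psi^L$, then $S \le P_\varphi \le M$, which is not the
case. Since $|L:K| = p$, it follows that $\varphi_K = \psi$. Hence
$P_\varphi \le S \cap M$. Also, $S$ permutes the $p$ extensions of
$\psi$ to $L$, so $|S:P_\varphi| \le p$. We conclude that $|SM:M| = p$.

We claim that $\psi \ne 1_K$. Otherwise $S = P$ and $|P:M| = p$. This is
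impossible, because $1 < M \le P'$ and the derived subgroup of a
nonabelian $p$-group has index at least $p^2$.

Fix $g \in S \setminus M$, and let $C/M = \cent{P/M}{gM}$. Let $\Delta$
be the $M$-orbit of $\psi$. The stabilizer of $\Delta$ in $P$ is
$SM = \langle g \rangle M$, and this is a normal subgroup of $C$. Thus
$\Delta$ has exactly $|C:\langle g \rangle M|$ conjugates under $C$, and
all of them are $g$-invariant. The orbit $\{1_K\}$ is also
$g$-invariant, and it is not among these. Lemma \ref{count} now yields
$$
|C:\langle g \rangle M| + 1 \le |C:\cent Pg M| \le
|C:\langle g \rangle M|,
$$
a contradiction.
\end{proof}

\section{Quotients of prime power order} \label{secquot}

The aim of this section is Theorem \ref{mainCM}. Most of the work is
done in three lemmas, which share the following hypothesis.

\medskip\noindent
{\bf Hypothesis A.} {\it The group $P$ is a $p$-group, $(P,M)$ is a
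Camina pair, and $W$ is a faithful irreducible $\mathbb CP$-module on
which no element of $P \setminus M$ has eigenvalue $1$. The character
$\theta \in \irr M$ is afforded by an irreducible $M$-submodule of $W$,
and $T = P_\theta$.}
\medskip

Since $W$ is faithful and irreducible, $\theta \ne 1_M$. We first
determine $T/M$. This already disposes of all odd primes.

\begin{lemma} \label{four}
Assume Hypothesis A. Then $p = 2$ and $T/M$ is elementary abelian of
order $4$.
\end{lemma}

\begin{proof}
Take $S$ and $\lambda$ as in Lemma \ref{linear}, and let $U$ be the
$\lambda$-eigenspace of $S \cap M$ in $W$. By Frobenius reciprocity,
$\lambda$ is a constituent of $\theta_{S \cap M}$, so $U \ne 0$. As
$\lambda$ is $S$-invariant, $U$ is a module for $S/\ker\lambda$. The
elements of $(S \cap M) \setminus \ker\lambda$ act on $U$ as scalars
different from $1$, and the elements of $S \setminus M$ do not have
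eigenvalue $1$. Therefore $S/\ker\lambda$ is cyclic or generalized
quaternion.

Let $\xi \in \irr S$ lie over $\lambda$. Then $\xi(1) \le 2$, and since
$SM = T$,
$$
(\xi^T)_M = (\xi_{S \cap M})^M = \xi(1)\theta .
$$
So the integer $e$ of Lemma \ref{basics} (3) is at most $2$. Theorem
\ref{maininduce} shows that $T > M$, whence $e = 2$ and $|T:M| = 4$. The
group $T/M$ is not cyclic, since $\theta$ does not extend to $T$.
\end{proof}

A second application of Lemma \ref{count} restricts the way in which
$T/M$ lies in $P/M$.

\begin{lemma} \label{nosquare}
Assume Hypothesis A. Then no nonidentity element of $T/M$ is a square in
$P/M$.
\end{lemma}

\begin{proof}
Suppose that $g = w^2 \in T \setminus M$ for some $w \in P$, and let
$C/M = \cent{P/M}{gM}$. By Lemma \ref{four}, $T \le C$ and $wM$ has
order $4$. Since $w$ centralizes $g$, we have
$|C:\cent Pg M| \le |C:M|/4$. On the other hand, $\theta$ has
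$|C:T| = |C:M|/4$ conjugates under $C$. These are all $g$-invariant, and
so is $1_M$. This contradicts Lemma \ref{count} with $K = M$.
\end{proof}

We can now identify $P$.

\begin{lemma} \label{quaternion}
Assume Hypothesis A. Then $P \cong Q_8$.
\end{lemma}

\begin{proof}
We know that $p = 2$. Let $c$ be the involution in the cyclic group
$\gpcen P$. Then $c \in M$, and $c$ acts on $W$ as $-1$.

Take $g \in T \setminus M$, and extend $\theta$ to a character
$\hat\theta$ of $\langle g \rangle M$. In a representation affording
$\hat\theta$, the images of the elements of $gM$ span the full matrix
algebra. Replacing $g$ by another element of $gM$, we may therefore
suppose that $\hat\theta(g) \ne 0$. As $(P,M)$ is a Camina pair,
$g^y = gc$ for some $y \in P$. Since
$\hat\theta(gc) = -\hat\theta(g) \ne \hat\theta(g)$, we have
$y \notin \langle g \rangle M$. Put $H = \langle g,y \rangle$. By Lemma
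\ref{nosquare}, $HM/M$ is not cyclic. Because $H$ has two generators,
this forces $H \cap M \le \Phi(H)$. Moreover, $[g,y] = c$ is central of
order $2$, so $\Phi(H) \le \gpcen H$.

Let $U$ be an irreducible $H$-submodule of $W$, and let $\bar H$ be the
image of $H$ in ${\rm GL}(U)$. Since $[g,y]$ acts as $-1$, the group
$\bar H$ has class exactly $2$. If $h \in H$ induces an involution other
than $-1$ on $U$, then $h$ has eigenvalue $1$, so
$h \in H \cap M \le \gpcen H$. But then $h$ is a scalar on $U$, which is
absurd. Hence $\bar H$ has a unique involution, and $\bar H \cong Q_8$.
In particular, $g^2$, $y^2$ and $(gy)^2$ act as $-1$ on $U$. As $U$ was
arbitrary and $W$ is faithful,
$$
g^2 = y^2 = (gy)^2 = c,
$$
and $H \cong Q_8$.

Observe that any $x \in P \setminus M$ with $x^2 = c$ inverts every
element of $M$. Indeed, if $m \in M$, then $xm$ is conjugate to $x$, so
$c = (xm)^2 = c\,m^x m$. Thus $g$, $y$ and $gy$ all invert $M$. It
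follows that $gy$ also centralizes $M$, and so $M$ is elementary
abelian.

Now let $xM$ be any involution in $P/M$. Then $x^4 = 1$. Neither $x$ nor
$xc$ has eigenvalue $1$ on $W$, so every eigenvalue of $x$ is
$\pm\sqrt{-1}$, and $x^2 = c$. By the previous paragraph, $x$
centralizes $M$, and in particular $x \in T$. Lemma \ref{nosquare} now
shows that $P/M$ has no element of order $4$. Hence $P = T$ and
$M \le \gpcen P$. Since $\gpcen P$ is cyclic, $|M| = 2$. We conclude
that $|P| = 8$ and $P = H$.
\end{proof}

The assumptions that $W$ is faithful and irreducible are easily removed.
When $M = P'$, the next result is essentially the theorem of
\cite{IsLe}.

\begin{theorem} \label{module}
Let $(P,M)$ be a Camina pair in which $P$ is a $p$-group. Let $W \ne 0$
be a $\mathbb CP$-module on which no element of $P \setminus M$ has
eigenvalue $1$. Then $P \cong Q_8$, $M = \gpcen P$, and the involution
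of $P$ acts on $W$ as $-1$.
\end{theorem}

\begin{proof}
It suffices to treat each irreducible summand, so let $W$ be
irreducible, with kernel $K$. Clearly $K \le M$. If $K = M$, then $P/K$
is cyclic or generalized quaternion. If $K < M$, then $(P/K,M/K)$ is a
Camina pair, and $P/K \cong Q_8$ by Lemma \ref{quaternion}. In both
cases, $P/K$ has trivial Schur multiplier.

Suppose that $K > 1$, and choose $K_0 < K$ normal in $P$ with
$|K:K_0| = p$. Since $K \le M \le P'$, the central subgroup $K/K_0$ of
$P/K_0$ lies in $(P/K_0)'$. It is therefore a homomorphic image of the
multiplier of $P/K$, a contradiction. Thus $K = 1 < M$, so $P \cong Q_8$
and $W$ is faithful. Finally, $M = \gpcen P$ because $1 < M \le P'$.
\end{proof}

The passage from $G$ to a Sylow subgroup is known from \cite{CMS} and
\cite{coprime}, but it is short and we include it. We use Tate's theorem
in the following form (Satz IV.4.7 of \cite{hup}): if $N$ is normal in
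$G$ and $P \cap N \le \Phi(P)$ for a Sylow $p$-subgroup $P$ of $G$, then
$N$ has a normal $p$-complement.

\begin{proof}[Proof of Theorem \ref{mainCM}]
Assume that $G$ is not a $p$-group. Let $P$ be a Sylow $p$-subgroup and
put $M = P \cap N$, so that $P/M \cong G/N$. For $g \in G \setminus N$,
the order $|\cent Gg| = |\cent{G/N}{gN}|$ is a power of $p$. If $M = 1$,
then $\cent Ng = 1$ for all such $g$, and (2) holds.

Suppose that $M > 1$. For $g \in P \setminus M$, we have
$$
|\cent Pg| \le |\cent Gg| = |\cent{G/N}{gN}| = |\cent{P/M}{gM}| \le
|\cent Pg|.
$$
Hence $(P,M)$ is a Camina pair, and $M \le P' \le \Phi(P)$. By Tate's
theorem, $N$ has a normal $p$-complement $K$. Then $K$ is a normal
$p$-complement in $G$, $K > 1$, and $\cent Kg = 1$ for all
$g \in P \setminus M$.

Let $L$ be any nontrivial $P$-invariant subgroup of $K$, and let $r$ be
a prime dividing $|L|$. Since $P$ normalizes some Sylow $r$-subgroup of
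$L$, it normalizes a nontrivial elementary abelian $r$-subgroup $A$ of
$L$. As $r \ne p$, the Brauer character of the $P$-module $A$ is
afforded by a $\mathbb CP$-module $W$, and each element of $P$ has fixed
spaces of the same dimension in $A$ and in $W$. By Theorem \ref{module},
$P \cong Q_8$, $M = \langle c \rangle$ has order $2$, and
$\cent Ac = 1$. In particular, $c$ does not centralize $L$.

Taking $L = K$ identifies $P$ and $M$. Since $\cent Kc$ is
$P$-invariant, the last statement also shows that $\cent Kc = 1$. Every
nontrivial subgroup of $P$ contains $c$, so $G$ is a Frobenius group
with kernel $K$ and complement $P$. As $|G:N| = 4$ and $N \le G'$, we
have $N = G'$, and (3) holds.
\end{proof}

\section{Kernels of prime power order} \label{secker}

We turn to Theorem \ref{mainK}. As we will see at the end of the
section, it is enough to consider the following situation.

\medskip\noindent
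{\bf Hypothesis B.} {\it The subgroup $N$ is a minimal normal
$p$-subgroup of $G$, $P$ is a Sylow $p$-subgroup of $G$, and both
$(G,N)$ and $(P,N)$ are Camina pairs. We write $O = {\bf O}_p(G)$, and
$\hat N$ for the elementary abelian group $\irr N$.}
\medskip

We must show that $P = O$. We start with some consequences of the
hypothesis that hold for every prime.

\begin{lemma} \label{setup}
Assume Hypothesis B, and let $1 \ne \lambda \in \hat N$.
\begin{enumerate}
\item $O = \cent GN$, and $G_\lambda$ is a $p$-group containing $O$.
\item Let $T = S_\lambda$, where $S$ is any Sylow $p$-subgroup of $G$.
Then $|T:N| = e^2$ for an integer $e$, and the function equal to
$e\lambda$ on $N$ and to $0$ on $T \setminus N$ is an irreducible
character of $T$.
\item $P = G_\mu$ for some $1 \ne \mu \in \hat N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x \ne 1$ be a $p'$-element and $n \in \cent Nx$. Since $x$ and $xn$
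are conjugate, they have the same order, and so $n = 1$. By Brauer's
permutation lemma, $x$ does not fix $\lambda$. Thus $G_\lambda$ and its
subgroup $\cent GN$ are $p$-groups. As $O$ centralizes the minimal
normal subgroup $N$, we obtain (1). Since $S$ is conjugate to $P$, the
pair $(S,N)$ is a Camina pair, and (2) follows from Lemma \ref{basics}
(3). The $p$-group $P$ fixes a nonidentity element of $\hat N$, so (3)
follows from (1).
\end{proof}

The proof splits into three cases. The first is an elementary argument
in a solvable group. This is the setting of \cite{kuisch}, and we claim
no novelty for it.

\begin{lemma} \label{oddodd}
Assume Hypothesis B. If $|G|$ is odd, then $P = O$.
\end{lemma}

\begin{proof}
By the odd order theorem \cite{FT}, $G$ is solvable. So the Fitting
subgroup of $G/O$ is a $p'$-group containing its own centralizer.
Suppose that $\bar P = P/O$ is nontrivial. Then $[R,\bar P] > 1$ for
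some Sylow subgroup $R$ of this Fitting subgroup. By Lemma \ref{setup}
(1), $R$ is a Frobenius complement. Being of odd prime power order, $R$
is cyclic and has a cyclic automorphism group. Hence
$\bar P/B = \langle a \rangle$ is cyclic, where $B = \cent{\bar P}R$.

The group $X = \cent{\hat N}B$ is nontrivial and invariant under
$R\bar P$. If $\bar P$ acted trivially on $X$, then so would the
nontrivial $p'$-group $[R,\bar P]$, contrary to Lemma \ref{setup} (1).
Thus we can choose $\lambda \in X$ with $[\lambda,a] \ne 1$ and
$[\lambda,a,a] = 1$. Then $|P:P_\lambda| = p$. But both $|P:N|$ and
$|P_\lambda:N|$ are squares by Lemma \ref{setup}, a contradiction.
\end{proof}

The other two cases rest on the Frobenius--Schur indicator. For a
character $\chi$ of a group $H$, this is
$\nu(\chi) = |H|^{-1}\sum_{x \in H}\chi(x^2)$. If $\chi$ is irreducible,
then $\nu(\chi) = \pm 1$ when $\chi$ is real-valued, and $\nu(\chi) = 0$
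otherwise (Theorem 4.5 of \cite{text}).

\begin{lemma} \label{oddeven}
Assume Hypothesis B. If $p$ is odd and $|G|$ is even, then $P = O$.
\end{lemma}

\begin{proof}
Let $t \in G$ be an involution. It has no nontrivial fixed point on $N$,
so it inverts $N$. Since $O = \cent GN$, the element $tO$ is central in
$G/O$.

Let $1 \ne \lambda \in \hat N$ and $T = P_\lambda$, and write
$|T:N| = e^2$. Then $t$ normalizes $T$, and we put
$H = T\langle t \rangle$. As $\lambda^t = \bar\lambda \ne \lambda$, the
character of Lemma \ref{setup} (2) induces an irreducible character
$\chi$ of $H$. It equals $e(\lambda + \bar\lambda)$ on $N$ and vanishes
elsewhere, so it is real-valued.

We compute $\nu(\chi)$. The elements of $T$ with square in $N$ are those
of $N$, and their total contribution is $0$. Suppose that
$x \in H \setminus T$ and $x^2 \in N$. By Sylow's theorem, $xN$ is
conjugate to $tN$, so $x$ inverts $N$. As $x$ centralizes $x^2$, we get
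$x^2 = 1$. The group $H$ has $|T:\cent Tt|$ involutions, and therefore
$$
\pm 1 = \nu(\chi) = \frac{2e\,|T:\cent Tt|}{2|T|} = \frac e{|\cent Tt|}.
$$
By coprime action, $T = O\,\cent Tt$. Hence
$$
|T:O|\,|O:N| = e^2 = |\cent Tt|^2 = |T:O|^2\,|\cent Ot|^2 .
$$
This shows that $|P_\lambda:O| = |O:N|/|\cent Ot|^2$ does not depend on
$\lambda \ne 1$. Since $P$ fixes one such $\lambda$, it fixes all of
them, and $P \le \cent GN = O$.
\end{proof}

It remains to treat $p = 2$. We first look at the action of the
involutions of $G/O$. Note that an automorphism $x$ of an elementary
abelian $2$-group $X$ with $x^2 = 1$ satisfies $[X,x] \le \cent Xx$ and
$|[X,x]|\,|\cent Xx| = |X|$. In particular, $|\cent Xx| \ge |X|^{1/2}$.

\begin{lemma} \label{free}
Assume Hypothesis B with $p = 2$, and let $xO$ be an involution in
$G/O$. Then $\hat N = \cent{\hat N}x \times \cent{\hat N}{x^a}$ for some
$a \in G$. Moreover, $|\cent{\hat N}x| = |N|^{1/2}$ and
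$\cent Nx = [N,x]$.
\end{lemma}

\begin{proof}
Baer's theorem (see Theorem 2.12 of \cite{FGT}) implies that an element
that generates a $2$-group with each of its conjugates lies in a normal
$2$-subgroup. As ${\bf O}_2(G/O) = 1$, there is $a \in G$ for which
$\langle x,x^a \rangle$ is not a $2$-group. By Lemma \ref{setup} (1),
$\cent{\hat N}x \cap \cent{\hat N}{x^a} = 1$. Both subgroups have order
at least $|N|^{1/2}$, so both have exactly this order and their product
is $\hat N$. The last assertion follows because
$|\cent Nx| = |\cent{\hat N}x|$.
\end{proof}

For a subgroup $T \ge O$, let $I(T)$ be the set of involutions of $T/N$
that do not lie in $O/N$. The next lemma is the heart of the case
$p = 2$.

\begin{lemma} \label{oneclass}
Assume Hypothesis B with $p = 2$. Let $1 \ne \lambda \in \hat N$ satisfy
$G_\lambda > O$, and let $T = S_\lambda$ for a Sylow $2$-subgroup $S$ of
$G$. Then $I(T)$ is a single conjugacy class of $T/N$, and
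$|I(T)| = |T:N|^{1/2}$.
\end{lemma}

\begin{proof}
Write $|T:N| = e^2$, and let $\eta \in \irr T$ be the character of Lemma
\ref{setup} (2). It is real-valued. If $xN \in I(T)$, then $x$ fixes
$\lambda$, and Lemma \ref{free} gives
\begin{equation} \label{squares}
x^2 \in \cent Nx = [N,x] \le \ker\lambda .
\end{equation}

We first show that $e$ divides the size of each class of $T/N$ contained
in $I(T)$. Let $xN \in I(T)$. Since $(xn)^2 = x^2[n,x]$ for $n \in N$,
we may use (\ref{squares}) to choose $x$ with $x^2 = 1$. The involutions
in the coset $xN$ are then the elements of $x\cent Nx = x[N,x]$, and
these are the $N$-conjugates of $x$. Consequently $C = \cent Tx$
satisfies $CN/N = \cent{T/N}{xN}$. As $C \cap N \le \ker\lambda$, we
have
$$
[\eta_C,1_C] = \frac{e\,|C \cap N|}{|C|} = \frac e{|\cent{T/N}{xN}|}.
$$
So the class of $xN$ has size $e\,[\eta_C,1_C]$, a multiple of $e$.

Now put
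$$
\sigma = \frac 1{|N|} \sum_{x \in O,\ x^2 \in N} \lambda(x^2),
$$
and note that $\sigma$ does not depend on $S$. Using (\ref{squares}), we
find that $\nu(\eta) = (\sigma + |I(T)|)/e$, and so
\begin{equation} \label{indicator}
\sigma + |I(T)| = \pm e .
\end{equation}
In particular, $\sigma$ is an integer divisible by $e$. Next,
$\nu(\eta_O) = e\sigma/|O:N|$. The indicator of each irreducible
constituent of $\eta_O$ has absolute value at most $1$, so
$$
|\nu(\eta_O)| \le [\eta_O,\eta_O] = e^2/|O:N| .
$$
Thus $|\sigma| \le e$.

These two conclusions hold for every choice of $S$. The $2$-group
$G_\lambda$ lies in some Sylow $2$-subgroup, but not in all of them,
since $G_\lambda > O$. As $S$ varies, $e$ therefore takes two values
$e_1 < e_2$. Then $e_2$ divides $\sigma$ while $|\sigma| \le e_1$, which
forces $\sigma = 0$. By (\ref{indicator}), $|I(T)| = e$ for every $S$.
Each class in $I(T)$ has size divisible by $e$, so there is only one.
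\end{proof}

We finish this case by counting fixed points in two ways.

\begin{lemma} \label{even}
Assume Hypothesis B. If $p = 2$, then $P = O$.
\end{lemma}

\begin{proof}
Suppose that $P > O$, and let $uO$ be an involution in $\gpcen{P/O}$. By
Lemma \ref{free}, $\hat N = X \times Y$, where $X = \cent{\hat N}u$ and
$Y = \cent{\hat N}{u^a}$ for some $a \in G$. Note that $X$ is nontrivial
and $P$-invariant.

Choose $\mu \ne 1$ with $G_\mu = P$. Then $P_\mu = P$ and
$(P^a)_\mu = P \cap P^a$. Lemma \ref{oneclass} shows that $I(P)$ is one
class of size $|P:N|^{1/2}$, and that there is an element
$xN \in I(P \cap P^a)$. Since $xO$ commutes with both $uO$ and $u^aO$,
it stabilizes $X$ and $Y$. Hence
$$
|N|^{1/2} = |\cent{\hat N}x| = |\cent Xx|\,|\cent Yx| \ge
|X|^{1/2}|Y|^{1/2} = |N|^{1/2},
$$
and so $|\cent Xx| = |X|^{1/2}$. As $I(P)$ is a single class, every
member of $I(P)$ has exactly $|X|^{1/2}$ fixed points in $X$.

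On the other hand, each $\lambda \in X$ is fixed by exactly
$|I(P_\lambda)| = |P_\lambda:N|^{1/2}$ members of $I(P)$. For
$\lambda \ne 1$ this is Lemma \ref{oneclass}, which applies because
$u \in G_\lambda \setminus O$, and for $\lambda = 1$ it was noted above.
Therefore
$$
|P:N|^{1/2}\,|X|^{1/2} = \sum_{\lambda \in X} |P_\lambda:N|^{1/2} .
$$
Let $n_1,\dots,n_k$ be the sizes of the $P$-orbits on $X$. Dividing by
$|P:N|^{1/2}$, we obtain
$$
\sqrt{n_1 + \dots + n_k} = \sqrt{n_1} + \dots + \sqrt{n_k} .
$$
This forces $k = 1$, which is impossible since $\{1\}$ is an orbit and
$X > 1$.
\end{proof}

The three cases together give Kuisch's conjecture.

\begin{proof}[Proof of Theorem \ref{mainK}]
Suppose first that $P$ is normal. Let $g \in P \setminus N$ and
$C/N = \cent{G/N}{gN}$. Then $C$ acts transitively by conjugation on
$gN$. Since $|gN|$ is a power of $p$, the Sylow $p$-subgroup $P \cap C$
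of $C$ is also transitive. Thus $(P,N)$ is a Camina pair.

Conversely, suppose that $(P,N)$ is a Camina pair, and let $N/K$ be a
chief factor of $G$. By Lemma \ref{basics} (2), Hypothesis B holds for
$G/K$, $P/K$ and $N/K$. One of Lemmas \ref{oddodd}, \ref{oddeven} and
\ref{even} applies and shows that $P/K$ is normal in $G/K$. Hence $P$ is
normal in $G$.
\end{proof}

\section{Examples}

The exceptional case of Theorem \ref{mainCM} is well known to occur. For
an odd prime $r$, a subgroup $Q_8$ of ${\rm SL}_2(r)$ acts on the
natural module to give a Frobenius group $G$ of order $8r^2$. Every
element outside $G'$ has a centralizer of order $4 = |G:G'|$, so
$(G,G')$ is a Camina pair, and $G'$ is not nilpotent.

In \cite{vos}, $(G,N)$ is called a generalized Camina pair if the class
of each $g \in G \setminus N$ is $gG'$. For nonabelian $G$, this says
that $V(G) \le N$. We now show that Theorem \ref{mainCM} fails for these
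pairs by the smallest possible margin. For each odd prime $p$, we
construct a group $G$ such that
$$
G/V(G) \cong C_p \times C_p, \qquad |V(G):G'| = p,
$$
and $V(G)$ is not nilpotent. (Other $p$-groups with the fixed-point
property used below appear in Beispiel III.10.15 of \cite{hup} and in
\cite{scoppola}.)

Let $F$ be the field of order $p^2$, and write $\bar a = a^p$ and
$\Tr(a) = a + \bar a$. Every cubic form on the $2$-dimensional
$\mathbb F_p$-space $F$ can be written as
$\Tr(\alpha a\bar a^2 + \beta\bar a^3)$ with $\alpha,\beta \in F$.
Choose $\alpha$ and $\beta$ so that this form is irreducible. It then
has no nontrivial zero, and $\beta \ne 0$, since otherwise the norm form
$a\bar a$ would divide it. Put $\phi(a) = \alpha a + \beta\bar a$. For
$a \ne 0$, we have
\begin{equation} \label{trace}
\Tr(a^{p-1}\phi(a)) =
\frac{\Tr(\alpha a\bar a^2 + \beta\bar a^3)}{a\bar a} \ne 0 .
\end{equation}

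Let $R = F[t]/(t^{p+1})$ and $E(a) = \sum_{i<p}(at)^i/i!$. Since
$E(a)E(b) \equiv E(a+b)$ modulo $t^p$, the additive group of $F$ acts on
$tR$ through multiplication by $E(a)$. In the semidirect product, whose
multiplication is $(v,a)(w,b) = (v + E(a)w,\,a+b)$, consider the
subgroup
$$
P = \{ (v,a) \mid v \equiv \phi(a)t \bmod t^2 \} .
$$
We identify $M = t^2R$ with the subgroup where $a = 0$, so that
$P/M \cong C_p \times C_p$. Fix $g = (v,a)$ with $a \ne 0$.

The $M$-conjugates of $g$ fill the coset $g(t^3R)$. Modulo $t^3R$, the
subgroup $M$ is central, and the commutator of $g$ with $(w,b) \in P$
is, up to sign,
$$
(a\phi(b) - b\phi(a))t^2 = \beta(a\bar b - \bar ab)t^2 .
$$
As $b$ varies, $a\bar b - \bar ab$ runs over the $p$ elements of trace
$0$. It follows that $|M:P'| = p$ and that the class of $g$ is $gP'$. In
addition,
$$
g^p = ((E(a)-1)^{p-1}v,\,0) = (a^{p-1}\phi(a)t^p,\,0)
$$
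lies in the central subgroup $Z = Ft^p$.

Let $r \equiv 1 \pmod p$ be a prime, and let $\zeta \in \mathbb F_r$
have multiplicative order $p$. Let $A$ be the $\mathbb F_rP$-module
induced from the representation $bt^p \mapsto \zeta^{\Tr(b)}$ of $Z$. By
(\ref{trace}), $g^p$ acts on $A$ as a scalar different from $1$, so
$\cent Ag = 0$. Set $G = A \rtimes P$ and $N = AM$. Then $G' = AP'$ has
index $p$ in $N$, and the class of every $x \in G \setminus N$ is $xG'$.
Hence $V(G) \le N$. Conversely, $N$ has central image in the nonabelian
quotient $P/t^3R$ of $G$, so a nonlinear irreducible character of that
quotient has no zeros on $N$. Therefore $V(G) = N$. Finally, $N$ is not
nilpotent, because $Z$ acts nontrivially on $A$.

\end{document}
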